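# Deciding probabilistic higher-order termination beyond algebraic generating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago, Fiorillo and Pistone proved that almost-sure termination (AST) and positive almost-sure termination (PAST) are decidable for bounded probabilistic higher-order recursion schemes (PHORS), whose generating functions are algebraic. We extend this theorem, at every order, to schemes that may also build, compose and duplicate one-exit procedures without any bound. The generating functions of these schemes can have natural boundaries. Nevertheless, AST and PAST are decidable, the expected running time is exactly computable, and the termination probability can be approximated. If two-exit procedures are allowed instead, then already at order 2 AST is $\Pi^0_2$-complete, PAST is $\Sigma^0_2$-complete, and the termination probability cannot be approximated. This settles two open problems about PHORS.

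## 1. Introduction

A PHORS $\mathcal G$ is a simply typed call-by-name recursive program with rational probabilistic choices $t\oplus_p u$ and a halting constant $e$. Let $T$ be the number of choices made before $e$ is reached, with $T=\infty$ if it is never reached. Put
$$a_{\mathcal G}(z)=\sum_{n\ge0}\Pr(T=n)\,z^n .$$
The scheme is *AST* if $a_{\mathcal G}(1)=1$, and *PAST* if $\mathbb E[T]<\infty$.

### Previous results

- Order-1 PHORS correspond to recursive Markov chains, for which AST is decidable (Etessami and Yannakakis [4]).
- Kobayashi, Dal Lago and Grellois [9] introduced PHORS and proved that AST is $\Pi^0_1$-hard at order 2. They left open whether the termination probability can be approximated to arbitrary precision.
- Li, Murawski and Ong [11] proved AST and PAST decidable for affine PHORS.
- Dal Lago, Fiorillo and Pistone [3] extended this to the classes $\mathrm{PBHORS}^{<\infty}$ and closed $\mathrm{PBHORS}^{\infty}$. They left open whether AST for general PHORS is $\Pi^0_2$-complete, as it is for Turing-complete languages [8].

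To our knowledge, [3] gives the largest known decidable classes. Its schemes all have algebraic generating functions and are equivalent to affine schemes. An argument may be used unboundedly often only if it is a non-terminal or a parameter passed on unchanged. Thus the rule
$$H\,f\,x=H\,(f\circ f)\,x\ \oplus_p\ f\,x \tag{1}$$
is the example given in [3] of what its method excludes.

### New results

Section 2 defines *command-bounded* schemes. They remove this restriction at the type $\tau={!_1}o\multimap o$. Any *command* may be passed as an argument and used without bound. A command is a term of type $\tau$ that captures no bounded variable and cannot itself reach $e$.

**Theorem 1.** For command-bounded schemes, of any order:

1. AST is decidable.
2. $\mathbb E[T]$ is either $\infty$ or a real algebraic number, and it can be computed exactly. In particular, PAST is decidable.
3. Given $\mathcal G$ and a rational $\eta>0$, the termination probability can be computed within $\eta$.

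The class contains both classes of [3]. It also contains schemes whose generating function is not algebraic, and not even D-finite.

The extension is therefore strict in behaviour as well as syntax: no scheme in the earlier classes has the same running-time distribution as one of these last schemes. The next theorem shows that one exit cannot be replaced by two.

**Theorem 2.** For PHORS of order 2, and for PHORS of unrestricted order:

1. AST is $\Pi^0_2$-complete.
2. PAST is $\Sigma^0_2$-complete.
3. For each $\eta\in(0,1)$, no algorithm distinguishes termination probability $1$ from termination probability at most $\eta$.

The hard instances obey the discipline of Theorem 1 with $\tau$ replaced by ${!_1}o^2\multimap o$.

### Method and credit

We interpret a scheme in a finite-dimensional form of the weighted relational model [10], as in [3]. The resulting system of equations is now infinite. We renormalise it, as is done for weighted grammars [1], into a branching process whose individuals are terms. This is a stochastic version of Fischer's macro grammars [5].

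The main step is an extinction criterion for these processes (Theorem 6). For finitely many types, extinction is governed by the classical spectral-radius test [7, 4]. Our processes have infinitely many types and need an additional test.

Theorem 2 represents biased coins by functions, as in [9]. It compares small biases by a race. That idea is due to Freivalds [6], and Condon and Lipton [2] used it for counter machines.

Throughout, $0\cdot\infty=0$. We use the following consequence of Tarski's theorem.

**Fact 3.** Let $\vec y=P(\vec y)$ be a finite polynomial system with nonnegative real algebraic coefficients. Each coordinate of its least solution in $[0,\infty]^n$ is $\infty$ or algebraic, and can be computed.

Indeed, the ordered semiring $[0,\infty]$ is interpretable in the real field, and the least solution is first-order definable.

## 2. Command-bounded schemes

The *bounded types* are those of [3]:
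$$\varphi,\psi::=o^n\mid{!_k}\varphi\multimap\psi\qquad(n\ge1,\ k\in\mathbb N).$$
Write $o=o^1$ and $\tau={!_1}o\multimap o$.

A scheme has finitely many non-terminals. Each non-terminal $L$ has a type
$$\varphi_L={!_{k_1}}\varphi_1\multimap\cdots\multimap{!_{k_n}}\varphi_n\multimap o^l$$
and one rule
$$L[f_1,\dots,f_r]\,x_1\cdots x_n=t_L,\qquad\text{where}\quad x_1:_{k_1}\varphi_1,\dots,x_n:_{k_n}\varphi_n\vdash t_L:o^l .$$
The $x_i$ are *bounded variables*. The $f_i$ are *command parameters*, and their uses are not counted. The start symbol $S$ has type $o$ and no parameters.

A context $\Delta$ gives each bounded variable a type and a grade. Sums and multiples of contexts act on grades. The typing rules are as follows.

- $\Delta\vdash e:o$ and $\Delta\vdash f_i:\tau$. Also, $\Delta\vdash x:\varphi$ if $x:_k\varphi$ is in $\Delta$ with $k\ge1$.
- If $\Delta\vdash t:{!_k}\varphi\multimap\psi$ and $\Delta'\vdash u:\varphi$, then $\Delta+k\Delta'\vdash t\,u:\psi$.
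- If $\Delta\vdash t_i:o$ for all $i$, then $\Delta\vdash t_1\oplus_pt_2:o$ and $\Delta\vdash\langle t_1,\dots,t_n\rangle:o^n$. If $\Delta\vdash t:o^n$, then $\Delta\vdash\pi_it:o$. Here $n\geq 2$.
- If $c_1,\dots,c_r$ are commands, then $\Delta\vdash L[c_1,\dots,c_r]:\varphi_L$.

A term is *pure* if $e$ occurs neither in it nor in any rule reachable from it by following occurrences of non-terminals. A *command* is a pure term of type $\tau$ without bounded variables. Commands may use command parameters freely, recurse, make choices, call higher-order functions and diverge.

Brackets are ordinary application, written differently for convenience. Closed terms of type $o$ reduce by call-by-name:

- $t\oplus_pu$ reduces to $t$ with probability $p$, and otherwise to $u$.
- $\pi_i\langle t_1,\dots,t_n\rangle$ reduces to $t_i$.
- $L[\vec c]\,\vec t$ reduces to $t_L[\vec c/\vec f,\vec t/\vec x]$, also under a projection.

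As in [3], $T$ counts choices. One can count the unfoldings of a rule too, by writing its body as $t\oplus_1t$.

**The earlier classes.** Schemes without command parameters are the $\mathrm{PBHORS}^{<\infty}$. The subtyping allowed in [3] adds nothing, because its coercions are definable by $\eta$-expansion, using non-terminals that make no choices. We read subtyping contravariantly in argument types, as is necessary for grades to bound usage.

A closed $\mathrm{PBHORS}^\infty$ may also have parameters of grade $\infty$ whose actual arguments are non-terminals or other such parameters. These have only finitely many closed instantiations $L\,A_1\cdots A_s$. Naming each by a new non-terminal removes the parameters without changing the runs [3, §7.2]. We allow such parameters as abbreviations, so both classes are included.

**Examples.** Rule (1) is command-bounded:
$$\mathit{Tw}[f]\,x=f(f\,x),\qquad H[f]\,x=H[\mathit{Tw}[f]]\,x\oplus_pf\,x\qquad(0<p<1).$$
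The command $H[f]$ runs $f$ exactly $2^n$ times with probability $(1-p)p^n$. With $A\,x=x\oplus_{1/2}x$ and $S=H[A]\,e$ we get
$$a_{\mathcal G}(z)=\sum_{n\ge0}(1-p)p^n z^{2^n+n+1}.$$
The radius of convergence is $1$, and consecutive exponents have ratio at least $3/2$. By Hadamard's gap theorem, the unit circle is a natural boundary. Algebraic and D-finite functions have only finitely many singularities. This proves the last two sentences of Theorem 1.

Recursion may also pass through commands. Take $B\,x=x\oplus_{1/2}H[B]\,x$ and $S=B\,e$. The calls of $B$ form a Galton–Watson process with mean $\frac12\sum_n(1-p)(2p)^n$. This scheme is AST exactly when $p\le1/3$, and PAST exactly when $p<1/3$.

## 3. Branching term systems

A *branching term system* has a finite ranked alphabet $J$. Each symbol $j$, of arity $r$, has finitely many rules
$$j(x_1,\dots,x_r)\to_pU .$$
Here $U$ is a finite, possibly empty, multiset of terms over $J$ and $x_1,\dots,x_r$. The probabilities of the rules of $j$ are positive real algebraic numbers with sum $1$.

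A term $t$ generates a random tree $\mathcal T(t)$ with root labelled $t$. A node labelled by a variable is a leaf. A node labelled $j(\vec t)$ independently picks a rule $j\to_pU$ and has children $u[\vec t/\vec x]$, for $u\in U$.

Write $\mathcal T_j=\mathcal T(j(\vec x))$. A *ray* is an infinite path from the root. By König's lemma, a tree is infinite exactly when it has a ray. Let $N_i$ count the leaves labelled $x_i$, and for $\vec x\in[0,1]^r$ put
$$g_t(\vec x)=\mathbb E\Big[\prod_ix_i^{N_i};\ \mathcal T(t)\text{ finite}\Big],\qquad g_j=g_{j(\vec x)} .$$
For fixed $\vec x$, the family $(g_t)_t$ is the least nonnegative solution of
$$g_{x_i}=x_i,\qquad g_{j(\vec t)}=\sum_{j\to_pU}p\prod_{u\in U}g_{u[\vec t/\vec x]}, \tag{2}$$
because the iterates from $0$ are the contributions of trees of bounded height.

Let $\varepsilon_j=1-g_j(\mathbf 1)$ be the probability that $\mathcal T_j$ is infinite. Call $j$ *good* if $\varepsilon_j=0$, and *bad* otherwise.

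### 3.1 Blocks, calls and means

The tree $\mathcal T(k(u_1,\dots,u_r))$ is a copy of $\mathcal T_k$ with an independent copy of $\mathcal T(u_i)$ grafted at each $x_i$-leaf. Call the non-variable nodes of this copy of $\mathcal T_k$ a *block of type $k$*, and decompose the grafted trees recursively.

This partitions the non-variable nodes of any $\mathcal T(u)$ into blocks. The number of blocks on a path is bounded by the height of $u$. Hence every ray eventually stays in one block.

The *calls* of $\mathcal T_j$ are the blocks of the trees $\mathcal T(u)$, where $u$ ranges over the children of the root. They have two basic properties.

- **(C1)** Every ray of $\mathcal T_j$ eventually stays in one call. So $\mathcal T_j$ is infinite exactly when some call is infinite.
- **(C2)** Whether a call is made depends only on the rule at the root and the calls above it. Given that it is made, a call of type $k$ is a fresh copy of $\mathcal T_k$.

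Let $m_{ji}$ be the expected number of $x_i$-leaves of $\mathcal T_j$. Let $M_{jk}$ be its expected number of calls of type $k$. Both expectations include infinite trees and may equal $\infty$.

**Lemma 4.** The numbers $m_{ji}$ and $M_{jk}$ are algebraic or $\infty$, and are computable.

*Proof.* For $s$ a variable or a symbol, define
$$w_m(x_i,s)=[s=x_i],\qquad w_m(k(\vec u),s)=[s=k]+\sum_im_{ki}\,w_m(u_i,s).$$
By grafting, $w_m(u,x_i)$ is the expected number of $x_i$-leaves of $\mathcal T(u)$, and $w_m(u,k)$ is its expected number of blocks of type $k$. Therefore
$$m_{ji}=\sum_{j\to_pU}p\sum_{u\in U}w_m(u,x_i),\qquad M_{jk}=\sum_{j\to_pU}p\sum_{u\in U}w_m(u,k).$$
By Fact 3, it suffices to show that $m$ is the least solution of the first system.

Let $m'$ be any solution. Induction on $u$ gives
$$w_{m'}(u[\vec t/\vec x],x_i)=\sum_lw_{m'}(u,x_l)\,w_{m'}(t_l,x_i).$$
So for every non-variable $t$, the number $w_{m'}(t,x_i)$ equals the expected sum of $w_{m'}(t',x_i)$ over the children $t'$ of $t$. By induction on $n$, it is at least the expected number of $x_i$-leaves of depth at most $n$ in $\mathcal T(t)$. Taking $t=j(\vec x)$ and $n\to\infty$ gives $m'_{ji}\ge m_{ji}$. ∎

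The *call graph* has an edge from $j$ to $k$ when $M_{jk}>0$. A node with head $k$ occurs in $\mathcal T_j$ with positive probability exactly when $k$ is reachable from $j$ in zero or more steps. For the "only if" direction, induct on depth: a non-root, non-variable node has smaller depth within its call.

If a bad symbol is reachable from $j$, then $j$ is bad. So each strongly connected component is entirely good or entirely bad.

### 3.2 Following a single line

Fix $X\subseteq J$. Call a term $t$ *live* if $\mathcal T(t)$ contains, with positive probability, a node with head in $X$.

Walk down from the root of $\mathcal T_j$ for as long as the current node has exactly one live child, moving to that child each time. Let $\alpha_j$ be the probability of stopping at a node with no live child. Let $\beta_j$ be the probability of stopping at a node with at least two.

**Lemma 5.** The numbers $\alpha_j,\beta_j$ are algebraic and computable. Moreover:

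1. If $\beta_j=0$ and every symbol outside $X$ that is reachable from $j$ is good, then $g_j(\mathbf 1)=\alpha_j$.
2. If $\beta_j>0$ and every symbol of $X$ is bad, then $\mathcal T_j$ has at least two rays with positive probability.

*Proof.* Variables are not live. By grafting, $k(\vec t)$ is live exactly when $X$ is reachable from $k$, or some $t_i$ with $m_{ki}>0$ is live.

Build a new system with symbols $k^A$, where $A$ is a set of argument positions of $k$. Each symbol takes two extra arguments $y_0,y_2$, which are always passed on unchanged.

Given $A$ and a rule $k\to_pU$, declare the variables $x_i$ with $i\in A$ live. Evaluate liveness of all subterms of $U$ by the recursion above. Let $u^A$ be $u$ with each symbol occurrence decorated by its set of live arguments. Give $k^A$ a rule of probability $p$ whose right side is

- $\{y_0\}$ if $U$ has no live member;
- $\{u^A\}$ if $u$ is its only live member;
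- $\{y_2\}$ if it has at least two, counted with multiplicity.

The tree of $j^\emptyset$ is a single path that reproduces the walk. Thus $\alpha_j$ and $\beta_j$ are its expected numbers of $y_0$-leaves and $y_2$-leaves, and Lemma 4 applies.

For (1), let $t$ be a non-live term that can occur in $\mathcal T_j$. Every block of $\mathcal T(t)$ has a type outside $X$ that is reachable from $j$. That type is good, so $\mathcal T(t)$ is almost surely finite. If the walk stops with no live child, $\mathcal T_j$ is a finite path with finitely many such trees attached. If the walk never stops, $\mathcal T_j$ is infinite.

For (2), two live siblings occur with positive probability. Their subtrees are independent, and each is infinite with positive probability. ∎

### 3.3 The extinction criterion

Write $M_K$ for the submatrix of $M$ indexed by $K$, and $\rho$ for spectral radius. Set $\rho(M_K)=\infty$ if $M_K$ has an infinite entry.

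**Theorem 6.** Let $K$ be a strongly connected component of the call graph. Suppose every symbol outside $K$ that is reachable from $K$ is good. Fix $j\in K$ and take $X=K$ in Lemma 5.

- If $\beta_j=0$, then $K$ is good if and only if $\alpha_j=1$.
- If $\beta_j>0$, then $K$ is good if and only if $\rho(M_K)\le1$.

Consequently the set of good symbols is computable.

*Proof.* The first case is Lemma 5(1). We prove both directions of the second.

*Suppose $K$ is good.* Mark each non-variable node independently with probability $\xi\in(0,1)$. Let $v_k\ge\xi$ be the probability that $\mathcal T_k$ has a marked node.

For $i\in K$, the tree $\mathcal T_i$ is almost surely finite. Generate its calls one at a time in depth-first order. Let $M^\xi_{ik}$ be the expected number of calls of type $k$ such that no earlier call contains a mark. Splitting according to the first marked call and using (C2), we get
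$$v_i\ge\sum_{k\in K}M^\xi_{ik}v_k\qquad(i\in K).$$
Since $v$ is strictly positive, $M_K^\xi$ has finite entries and $\rho(M_K^\xi)\le1$.

Only finitely many nodes precede each call. By monotone convergence, $M^\xi_K$ therefore increases to $M_K$ as $\xi\downarrow0$. An infinite entry of $M_K$ would lie on a cycle in $K$. For small $\xi$, the product of the entries of $M_K^\xi$ along this cycle would exceed $1$, contradicting $\rho(M_K^\xi)\le1$. So $M_K$ is finite, and $\rho(M_K)\le1$ by continuity.

*Suppose $K$ is bad and $\rho(M_K)\le1$.* We show that $\beta_j=0$. Let $I_i$ be the number of infinite calls of $\mathcal T_i$. Calls of types outside $K$ are almost surely finite. By (C1) and (C2),
$$\varepsilon_i=\Pr(I_i\ge1)\le\mathbb E[I_i]=\sum_{k\in K}M_{ik}\varepsilon_k\qquad(i\in K). \tag{3}$$
Let $\ell$ be a strictly positive left Perron eigenvector of $M_K$. Then
$$\ell\varepsilon\le\ell M_K\varepsilon=\rho(M_K)\,\ell\varepsilon\le\ell\varepsilon .$$
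So equality holds in (3) for every $i\in K$. Hence $I_i\le1$ almost surely.

It follows that each $\mathcal T_i$ with $i\in K$ almost surely has at most one ray. Otherwise, let $d$ be least such that some such tree has, with positive probability, two rays whose last common node has depth $d$. Almost surely both rays end in the unique infinite call, whose type lies in $K$. Both pass through the root of that call, which has depth at least $1$. Within the call they therefore split at depth less than $d$. There are countably many possible calls, so (C2) contradicts the minimality of $d$.

Lemma 5(2) now gives $\beta_j=0$, as required.

To compute the good symbols, treat the components from the bottom up. A component that reaches a bad component is bad. Otherwise the criterion applies, and Lemmas 4 and 5 make it effective. ∎

The case distinction is necessary. Give $F(x)$ the rule $\to_{2/3}\{F(F(x))\}$, and complete the system in one of two ways:
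$$\text{(a)}\quad \to_{1/3}\{x\};\qquad\qquad\text{(b)}\quad\to_{1/6}\{x,x\},\quad\to_{1/6}\emptyset .$$
Both systems have $m=1/2$ and $M=1$. In (a), the tree is finite with probability $1/2$. In (b), $\beta_F>0$, so it is finite almost surely.

### 3.4 Approximating the extinction probability

**Theorem 7.** Given a branching term system and a symbol $j$, the number $g_j(\mathbf 1)$ can be computed to any precision.

*Proof.* Enumerating finite trees gives convergent lower bounds. We construct convergent upper bounds.

Apply Lemma 5 with $X$ the set of bad symbols, and let $D=\{k:\beta_k>0\}$.

For $k\notin D$, we know $g_k(\mathbf 1)=\alpha_k$ exactly. Enumerate finite trees until their total probability is within $\eta$ of $\alpha_k$. This gives a polynomial within $\eta$ of $g_k$ on the whole unit cube. So $g_k$ is a computable function.

For $k\in D$, the tree $\mathcal T_k$ has at least two rays with positive probability. Let $\kappa>0$ be a common lower bound for these probabilities. We will not need to compute it. Call a node with head in $D$ a *$D$-node*.

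*Claim. Almost surely, if $\mathcal T_j$ has finitely many rays, then each ray has finitely many $D$-nodes.*

Fix a term $t$, and let $E$ be the event that $\mathcal T(t)$ has at most one ray. Let $\mathcal F_n$ be generated by the tree up to depth $n$. If there is a $D$-node at depth $n$, then $\Pr(E\mid\mathcal F_n)\le1-\kappa$. By Lévy's zero–one law, $\Pr(E\mid\mathcal F_n)\to1$ almost surely on $E$. So on $E$ there are almost surely finitely many $D$-nodes.

This holds simultaneously for the countably many subtrees of $\mathcal T_j$. If $\mathcal T_j$ has finitely many rays, each of them enters a subtree with exactly one ray. The claim follows.

Now fix a rational $\lambda\in(0,1)$. Define functions $h_k^n$ as follows. For $k\notin D$, let $h_k^n=g_k$. For $k\in D$, let
$$h_k^0\equiv\lambda,\qquad h_k^{n+1}=\sum_{k\to_pU}p\prod_{u\in U}u(h^n),$$
where $u(h^n)$ interprets each symbol $i$ of $u$ by $h^n_i$. These are computable monotone functions from unit cubes to $[0,1]$.

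Define pruned trees $\mathcal T_k^n$ by the same recursion. For $k\notin D$, nothing is pruned. For $k\in D$, the tree $\mathcal T_k^0$ is the root alone, declared a *cut*. The tree $\mathcal T_k^{n+1}$ is obtained by pruning each call, of type $i$ say, to its $\mathcal T_i^n$, and discarding everything below a cut.

Every cut of $\mathcal T_j^n$ is a $D$-node of depth at least $n$. Let $Z_n$ count the cuts, and let $N_{i,n}$ count the remaining $x_i$-leaves. Grafting and induction on $n$ give
$$h_j^n(\vec x)=\mathbb E\Big[\lambda^{Z_n}\prod_ix_i^{N_{i,n}};\ \mathcal T_j^n\text{ finite}\Big].$$

Consider the integrand at $\vec x=\mathbf 1$. By the claim, almost surely one of three cases holds.

- *$\mathcal T_j$ is finite.* For large $n$ there are no cuts, and the integrand is $1$.
- *Some ray has finitely many $D$-nodes.* For large $n$ this ray is not cut, and the integrand is $0$.
- *There are infinitely many rays.* Any $N$ of them are disjoint below some depth. For all larger $n$, either one is uncut or $Z_n\ge N$. So the integrand tends to $0$.

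By bounded convergence, $h_j^n(\mathbf 1)\to g_j(\mathbf 1)$ for every $j$ and every $\lambda$.

Search in parallel for $\lambda$ and $n\ge1$ such that $h_k^n(\mathbf 1)<\lambda$ for all $k\in D$. The search succeeds, because $g_k(\mathbf 1)<1$ for $k\in D$ and strict inequalities between computable reals are semidecidable.

For this pair, $h^n\le h^0$ pointwise. The recursion is monotone, so $h^0\ge h^n\ge h^{2n}\ge\cdots$. Hence the numbers $h_j^{ln}(\mathbf 1)$, for $l\in\mathbb N$, are computable upper bounds converging to $g_j(\mathbf 1)$. ∎

## 4. Proof of Theorem 1

We may assume that every command in brackets has the form
$$c::=f\mid C[c_1,\dots,c_r],$$
where $C$ is a pure non-terminal of type $\tau$. To arrange this, work from the inside out, replacing any other command $c$ by $C[\vec f]$ with a new rule $C[\vec f]\,x=c\,x$. This adds no choices.

An *instance* is a term $L[\vec c]$ in which the $\vec c$ are closed commands of this form. Closed commands are themselves instances.

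### 4.1 A polynomial semantics

Give each bounded type a finite set of coordinates:
$$|o^n|=\{1,\dots,n\},$$
$$|{!_k}\varphi\multimap\psi|=\{(\mu,b):\mu\text{ is a multiset over }|\varphi|\text{ of size}\le k,\ b\in|\psi|\}.$$
The type $\tau$ has two coordinates. We call them $\mathsf 0$ and $\mathsf 1$, according to the size of $\mu$.

Fix $z\in[0,1]$. A *valuation* $V$ assigns to each instance $L[\vec c]$ a vector in $[0,\infty]^{|\varphi_L|}$. A term of type $\varphi$ without command parameters then denotes a $|\varphi|$-indexed vector of polynomials over $[0,\infty]$. A bounded variable denotes a vector of indeterminates. Tuples and projections have their usual meaning, and
$$[\![e]\!]=1,\qquad[\![L[\vec c]]\!]=V(L[\vec c]),\qquad[\![t\oplus_pu]\!]=zp\,[\![t]\!]+z(1-p)\,[\![u]\!],$$
$$[\![t\,u]\!]_b=\sum_\mu[\![t]\!]_{(\mu,b)}\prod_{a\in\mu}[\![u]\!]_a .$$
Substituting closed terms for bounded variables corresponds to evaluating the polynomials.

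If $\Delta\vdash t:\varphi$, then $[\![t]\!]$ has total degree at most $\Delta(x)$ in the indeterminates of $x$, where $\Delta(x)$ is the grade of $x$. This follows by induction on the typing. For an application, $|\mu|\le k$ gives the bound $\Delta(x)+k\Delta'(x)$. The other cases are immediate.

So the full list of coefficients of $[\![t_L[\vec c/\vec f]]\!]$ is a vector indexed by $|\varphi_L|$. Call it $\Phi(V)(L[\vec c])$. Each coordinate of $\Phi$ is a polynomial with nonnegative coefficients. From now on, $V=\sup_n\Phi^n(0)$ is the least fixed point.

**Lemma 8.** For every closed $t:o$,
$$[\![t]\!]=\sum_n\Pr(t\text{ reaches }e\text{ after exactly }n\text{ choices})\,z^n .$$

*Proof.* Since $V=\Phi(V)$, unfolding a rule preserves the denotation. So does projecting a tuple. At a choice, the denotation is $z$ times the expected denotation of the reduct. Expanding any finite number of steps and dropping the unfinished runs proves $\ge$.

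For $\le$, label instances by natural numbers. An instance labelled $n+1$ unfolds to its body with all instances labelled $n$. An instance labelled $0$ is stuck. Interpret label $n$ by $\Phi^n(0)$. The same one-step identities hold, and stuck terms denote $0$.

The labelled program has no recursion. By strong normalisation of the simply typed $\lambda$-calculus with products, its tree of runs is finite. Its denotation is therefore the total weight of its runs that reach $e$, and these are also runs of $t$. Taking the supremum over $n$ proves $\le$. ∎

Let $\Omega$ be a non-terminal with rule $\Omega=\Omega$. For a closed command $c$, purity and Lemma 8 give
$$V(c)_{\mathsf 0}=[\![c\,\Omega]\!]=0 .$$
We may therefore delete every monomial containing such a coordinate without changing the least solution.

Write $Y(c)=V(c)_{\mathsf 1}$. For a pair $i=(L,b)$, write $V_i(\vec c)=V(L[\vec c])_b$. The fixed-point equations become
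$$V_i(\vec c)=\sum\omega\,z^d\prod_sV_{i_s}(\vec u_s[\vec c/\vec f])\prod_lY(c_l)^{n_l},\qquad Y(C[\vec c])=V_{(C,\mathsf 1)}(\vec c). \tag{4}$$
The sum is finite. The data $(\omega,d,i_s,\vec u_s,n_l)$ of its monomials are computable from $t_L$ and do not depend on $\vec c$. Each $\omega$ is a positive rational.

### 4.2 Renormalisation

Form the *skeleton* of the scheme by deleting all brackets and replacing every remaining command parameter by $I$, where $I\,x=x$. The skeleton is a scheme without command parameters. At $z=1$, its equations are the finite system
$$q_i=\sum\omega\prod_sq_{i_s}. \tag{5}$$
Compute the least solution $q$ by Fact 3. Lemma 8, applied to the skeleton, gives $q_S\le1$ and $q_{(C,\mathsf 1)}\le[\![C\,e]\!]\le1$.

Consequently the assignment $V_i(\vec c)=q_i$, $Y(C[\vec c])=q_{(C,\mathsf 1)}$ is a pre-fixed point of (4). The least solution of (4) therefore satisfies $V_i(\vec c)\le q_i$. So we may delete from (4) and (5) every monomial with a factor for which $q_{i_s}=0$.

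Call $i$ *regular* if $0<q_i<\infty$. By (5), the remaining monomials in the equation of a regular $i$ involve only regular $i_s$.

If $q_S=0$, the termination probability is $0$ and $\mathbb E[T]=\infty$. Assume from now on that $q_S>0$.

Define a branching term system with a symbol $\hat\imath$ for each regular $i$, a symbol $C$ for each pure non-terminal of type $\tau$, and a symbol $\bot$. The arguments of a symbol are its command parameters and one extra variable $z$. This variable is always passed on unchanged, and we omit it from argument lists. The rules are as follows.

- Each monomial in the equation of a regular $i$ gives a rule for $\hat\imath(\vec f)$ with probability $\omega\prod_sq_{i_s}/q_i$. Its right side consists of $d$ copies of $z$, the terms $\hat\imath_s(\vec u_s)$, and $n_l$ copies of each $f_l$.
- $C(\vec f)$ rewrites to $\{\widehat{(C,\mathsf 1)}(\vec f)\}$ with probability $q_{(C,\mathsf 1)}$, and otherwise to $\{\bot\}$. Rules of probability $0$ are omitted.
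- $\bot$ rewrites to $\{\bot\}$.

The probabilities are algebraic, and by (5) those of each symbol sum to $1$. Also $g_\bot=0$.

The rescaling
$$V_i(\vec c)=q_i\,g_{\hat\imath(\vec c)}(z),\qquad Y(c)=g_c(z)$$
turns equations (2) for these terms into equations (4) for $Y$ and the regular coordinates. Rescaling by positive finite constants preserves least solutions. With Lemma 8, we obtain
$$a_{\mathcal G}(z)=q_S\cdot g_{\hat S}(z)\qquad(0\le z\le1). \tag{6}$$

The three assertions of Theorem 1 follow.

1. The scheme is AST exactly when $q_S=1$ and $\hat S$ is good. This is decidable by Theorem 6.
2. If the scheme is not AST, then $\mathbb E[T]=\infty$. If it is AST, (6) shows that $T$ has the same law as the number of $z$-leaves of $\mathcal T_{\hat S}$. Lemma 4 computes its mean.
3. Theorem 7 approximates $a_{\mathcal G}(1)=q_S\,g_{\hat S}(1)$. ∎

## 5. Proof of Theorem 2

Here PHORS have the standard form of [9]: every rule is $L\,\vec x=t\oplus_pt'$, with $t,t'$ simply typed applicative terms. A rule written without a choice abbreviates $t\oplus_1t$. Thus $T$ counts all rewriting steps, and $\Pr(T\le n)$ is a computable rational.

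The upper bounds follow from
$$\text{AST}\iff\forall l\ge1\ \exists n:\ \Pr(T\le n)>1-1/l,$$
$$\text{PAST}\iff\exists B\ \forall n:\ \sum_{i<n}\Pr(T>i)\le B .$$

### 5.1 Counter machines

Consider deterministic counter machines that run forever, starting in state $s_0$ with all $l$ counters zero. Each state carries one instruction, of one of two kinds:

- increment counter $c$ and go to $s'$;
- if counter $c$ is zero go to $s'$, and otherwise decrement it and go to $s''$.

Fix a state $s_*$. Let $W$ be the set of $n$ such that the machine is in $s_*$ after $n$ steps. Counter machines simulate Turing machines [12], which gives two standard facts.

- **(M1)** Deciding whether $W$ is infinite is $\Pi^0_2$-hard. Simulate an enumerator, and visit $s_*$ once for each new element.
- **(M2)** No algorithm distinguishes "$W$ is infinite" from "$W$ is empty". Enter $s_*$, and stay there, only when a given Turing machine halts.

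Our scheme runs rounds $n=n_0,n_0+1,\dots$, where $n_0\ge1$. Round $n$ simulates the first $n$ steps of the machine from scratch. The error probabilities of the rounds will be summable.

### 5.2 Coins and registers

We use the following rules, the first for finitely many values $p>0$:
$$\begin{aligned}
\mathsf{Flip}_p\,x\,y&=x\oplus_py,\\
\mathsf{And}\,a\,b\,x\,y&=a\,(b\,x\,y)\,y,\\
\mathsf{Race}\,a\,b\,x\,y&=a\,x\,(\mathsf{Race}\,a\,b\,x\,y)\ \oplus_{1/2}\ b\,y\,(\mathsf{Race}\,a\,b\,x\,y).
\end{aligned}$$
Write $a\cdot b$ for $\mathsf{And}\,a\,b$. A *coin* is a term built from the $\mathsf{Flip}_p$ by this product. Its size $|a|$ is its number of non-terminal occurrences.

For a coin $a$, the term $a\,x\,y$ reaches $x$ or $y$ within $|a|$ steps. Its *bias* $\bar a>0$ is the probability of reaching $x$. Clearly $\overline{a\cdot b}=\bar a\,\bar b$.

Each trial of $\mathsf{Race}\,a\,b\,x\,y$ reaches $x$ with probability $\bar a/2$ and $y$ with probability $\bar b/2$. Otherwise it repeats. So the race ends almost surely, and it ends in $x$ with probability $\bar a/(\bar a+\bar b)$. Its expected duration is at most
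$$2(1+|a|+|b|)/\bar b. \tag{7}$$

Round $n$ receives three coins $\theta=(d,k,w)$ with biases
$$\bar d=\delta_n:=4^{-n},\qquad\bar k=\delta_n^{2n},\qquad\bar w=\gamma_n:=2^{-2^n}.$$
The first triple $\theta_{n_0}$ consists of three $\mathsf{Flip}$ symbols. The next triple $\theta'=(d',k',w')$ is
$$d'=d\cdot\mathsf{Flip}_{1/4},\qquad k'=k\cdot d\cdot d\cdot d'\cdot d',\qquad w'=w\cdot w .$$
The bias of $k'$ is correct because $2n^2+2n+2(n+1)=2(n+1)^2$. In round $n$, the three coins have sizes $O(n)$, $O(n^2)$ and $O(2^n)$.

A *register* is a pair of coins $R=(a,b)$, passed as two consecutive arguments. In round $n$, it *holds* the integer $v$ if
$$\bar a/\bar b=\delta_n^{\,2v-1}.$$
Thus $(\mathsf{Flip}_1,d)$ holds $0$ and $(k,d)$ holds $n$. If $R$ holds $v$, then
$$R^+=(a\cdot d\cdot d,\ b)\qquad\text{and}\qquad R^-=(a,\ b\cdot d\cdot d)$$
hold $v+1$ and $v-1$. Finally, $\mathsf{Race}\,R\,x\,y$ implements "if $v\le0$ then $x$ else $y$", with error probability at most
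$$\delta_n^{|2v-1|}\le\delta_n. \tag{8}$$

### 5.3 One round

Register $R_0$ is a clock, and $R_1,\dots,R_l$ hold the counters. The rules are
$$\begin{aligned}
S&=\mathsf{Round}\,\theta_{n_0},\\
\mathsf{Round}\,\theta&=Q_{s_0}\,\theta\,(k,d)\,(\mathsf{Flip}_1,d)\cdots(\mathsf{Flip}_1,d),\\
Q_s\,\theta\,R_0\,R_1\cdots R_l&=\mathsf{Race}\,R_0\,(\mathsf{End}_s\,\theta)\,t_s .
\end{aligned}$$
For an increment instruction,
$$t_s=Q_{s'}\,\theta\,R_0^-\,R_1\cdots R_c^+\cdots R_l .$$
For a test instruction,
$$t_s=\mathsf{Race}\,R_c\ (Q_{s'}\,\theta\,R_0^-\,R_1\cdots R_l)\ (Q_{s''}\,\theta\,R_0^-\,R_1\cdots R_c^-\cdots R_l).$$
The rules for $\mathsf{End}_s$ are given in §5.4. Every parameter has type $o$ or $o\to o\to o$, so the scheme has order 2.

**Lemma 9.** Once started, round $n$ reaches some $\mathsf{End}_s\,\theta$ almost surely, in expected time $2^{O(n^2)}$. The probability $\sigma_n$ that $s=s_*$ satisfies
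$$|\sigma_n-\mathbf 1_W(n)|\le(2n+1)4^{-n}. \tag{9}$$

*Proof.* Write $\delta=\delta_n$. Number the successive unfoldings of the $Q$-symbols as passes $0,1,2,\dots$.

Whatever errors have occurred, in pass $i$ the clock holds $n-i$. Every register then has $\bar b\ge\delta^{2i+1}$ and coins of size $O((n+i)^2)$. By (7), pass $i$ has conditional expected duration $O((n+i)^2\delta^{-2i-1})$.

To reach pass $n+h$, the clock test must err at each of the values $0,-1,\dots,-(h-1)$. By (8), this has probability at most $\delta^{1+3+\dots+(2h-1)}=\delta^{h^2}$. The total expected time is therefore
$$O\Big(n^3\delta^{-2n-1}+\sum_{h\ge0}(n+h)^2\,\delta^{(h-1)^2-2n-2}\Big)=2^{O(n^2)} .$$
In particular, the round ends almost surely.

The error-free execution makes at most $2n+1$ tests, and ends in the state of the machine after $n$ steps. So (8) and a union bound give (9). ∎

### 5.4 The reductions

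**AST.** Put
$$\mathsf{End}_{s_*}\theta=e\oplus_{1/2}\mathsf{Round}\,\theta',\qquad\mathsf{End}_s\,\theta=\mathsf{Round}\,\theta'\quad(s\ne s_*).$$
The probability of non-termination is $\prod_{n\ge n_0}(1-\sigma_n/2)$. It vanishes exactly when $\sum_n\sigma_n=\infty$. The errors in (9) are summable, so this happens exactly when $W$ is infinite. By (M1), AST is $\Pi^0_2$-hard.

**Approximation.** Use the same scheme, with $n_0$ so large that $\sum_{n\ge n_0}(2n+1)4^{-n}\le\eta$. If $W$ is infinite, the termination probability is $1$. If $W$ is empty, it is at most $\sum_{n\geq n_0}\sigma_n\le\eta$. Now apply (M2).

**PAST.** Put instead
$$\mathsf{End}_s\,\theta=w\,(\mathsf{Round}\,\theta')\,e\quad(s\ne s_*),\qquad\mathsf{End}_{s_*}\theta=w\,\big(w\,(\mathsf{Round}\,\theta')\,e\big)\,(\mathsf{End}_{s_*}\theta).$$
In either case the next round starts with probability $\gamma_n$, and otherwise the program halts. So round $n$ is reached with probability
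$$\gamma_{n_0}\cdots\gamma_{n-1}=\gamma_n/\gamma_{n_0}.$$

For $s\ne s_*$, executing $\mathsf{End}_s$ takes $O(2^n)$ steps. The rule for $\mathsf{End}_{s_*}$ first waits for a success of $w$, so its expected duration lies between $1/\gamma_n$ and $O(2^n/\gamma_n)$. Summing over rounds gives
$$\sum_{n\ge n_0}\sigma_n\ \le\ \mathbb E[T]\ \le\ O\Big(1+\sum_{n\ge n_0}\gamma_n2^{O(n^2)}+\sum_{n\ge n_0}2^n\sigma_n\Big).$$
If $W$ is infinite, the left side diverges by (9). If $W$ is finite, the right side converges, by (9) and $\gamma_n=2^{-2^n}$. So the scheme is PAST exactly when $W$ is finite. By (M1), PAST is $\Sigma^0_2$-hard.

**Typing.** Pass the two exits as one bounded variable $v:_1o^2$, and put all coin parameters in brackets:
$$\mathsf{Flip}_p\,v=\pi_1v\oplus_p\pi_2v,\qquad\mathsf{And}[a,b]\,v=a\langle b\,v,\pi_2v\rangle,$$
$$\mathsf{Race}[a,b]\,v=a\langle\pi_1v,\mathsf{Race}[a,b]\,v\rangle\oplus_{1/2}b\langle\pi_2v,\mathsf{Race}[a,b]\,v\rangle .$$
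These non-terminals have type ${!_1}o^2\multimap o$. All the others have type $o$ and only bracket parameters. Every bracket argument is pure and contains no bounded variable. This is the discipline of Section 2 with $\tau$ replaced by ${!_1}o^2\multimap o$. ∎

## 6. Remaining questions

Theorem 1 uses both conditions on commands. We do not know whether AST stays decidable when commands may reach $e$ or capture a continuation. We also leave open the exact complexity of our procedures, and whether the termination probability of a command-bounded scheme can be compared exactly with an arbitrary rational.
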